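\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{A Short Proof of Asymptotic Normality for the\\ Partial Functional Partially Linear Single-Index Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the central limit theorem for the profile B-spline estimator of Tang, Kong, Ruppert and Karunamuni. The single-index component is handled by writing functions of the index as mixtures of half-space indicators, and the functional component by a scalar inequality for the spectral cut-off. We need no sample Hessian, no inverse spline Gram matrix and no expansion of empirical eigenfunctions. Under the original assumptions we obtain a linear expansion of the estimator with an explicit truncation bias. The centered normal limit holds if and only if this bias is $o(n^{-1/2})$. The original statement omits that condition, and an example shows that it is false without it. The same tools give the minimax rate for the slope function.
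\end{abstract}

\section{Introduction}

Regression problems often involve a curve together with ordinary covariates, some of which act nonlinearly. For such data Tang, Kong, Ruppert and Karunamuni \cite{TKRK}, hereafter TKRK, introduced the \textit{partial functional partially linear single-index model}
\[
Y=\int_{\mathcal T}a(t)X(t)\,dt+W^T\alpha_0+g(Z^T\beta_0)+\varepsilon. \tag{1.1}
\]
Here $X$ is a centered random function on a bounded interval $\mathcal T$, $W\in\mathbb R^q$ and $Z\in\mathbb R^d$. The error has mean zero and variance $\sigma^2$ and is independent of $(X,W,Z)$. The unknowns are $a$, $\alpha_0$, $\beta_0$ and $g$.

Two lines of work meet in (1.1). Without $g$ it is the partial functional linear model of Shin \cite{Shin}, whose analysis builds on the principal component theory of Hall and Horowitz \cite{HH}. Without $X$ it is the partially linear single-index model of Carroll et al.\ \cite{CFGW}; see also \cite{YR,LLLT}. TKRK combine principal components for $a$ with splines for $g$. Their main result, Theorem 3.2, states that the profile estimator of $(\alpha_0,\beta_0)$ is $\sqrt n$-asymptotically normal. As in Wang and Yang \cite{WY}, the proof establishes uniform convergence of the profile criterion and of its Hessian. It takes ten lemmas and a separate consistency theorem, with eigenfunction expansions carried through the spline calculations. We know of no other approach to this result. All our references to TKRK are to the 2017 arXiv version; we have not compared its hypotheses with those of the journal version.

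Our proof uses three short lemmas. The first describes the effect of removing the empirical principal components. The second gives every uniform estimate we need from the classical maximal inequality for half-spaces. The third is calculus in one variable. The least squares inequality then gives a crude rate, and the normal equations give the limit law.

The proof also reveals a bias term that is missing in TKRK. Their Theorem 3.2 is false as printed, so we prove its conclusion in exactly the cases in which it is true, namely when this bias is $o(n^{-1/2})$.

The ingredients have the following origins. Variation with respect to half-spaces is due to Barron \cite{Barron}, and controlling sampling error by the total weight of a mixture is familiar in learning theory \cite{Bartlett}. Wahl \cite{Wahl} analyzes principal component regression through spectral projections, as we do. Our spectral inequality is of Davis--Kahan type \cite{DK}, and the use of convexity to separate eigenvalues comes from Cardot, Mas and Sarda \cite{CMS}. Proving a rate first and then using the efficient score equation is a standard scheme; see \cite{vdG} and, for single-index models, \cite{KP}. A bias equal to a product of two approximation errors is known from series estimation of partially linear models \cite{DN}.

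Section 2 recalls the estimator, and Section 3 states the assumptions and results. The counterexample is in Section 4, followed by some closing comments in Section 5. The Appendix contains the proofs.

\section{Profile B-spline estimation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(\mathcal T)$, $|\cdot|$ for the Euclidean norm, and $\Pn$ for the average over $n$ independent observations from (1.1). For $b\in L_2(\mathcal T)$ put $X_b=\langle b,X\rangle$. The letters $c$ and $C$ denote positive constants that may change from line to line and depend on neither $n$ nor $\beta$.

The covariance operator $K$ of $X$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots>0$ and an orthonormal basis of eigenfunctions $\phi_j$. The scores are $\xi_j=\langle X,\phi_j\rangle$. Define $\hat\lambda_j$, $\hat\phi_j$ and $\hat\xi_j$ in the same way from $\hat K=\Pn(X\otimes X)$. Given a cut-off $m=m_n$ and variables $u,v$ defined on the sample, put
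\[
[u,v]=\Pn(uv)-\sum_{j=1}^m\hat\lambda_j^{-1}\,\Pn(u\hat\xi_j)\,\Pn(v\hat\xi_j). \tag{2.1}
\]
This is the empirical inner product of the residuals of $u$ and $v$ after regression on $\hat\xi_1,\ldots,\hat\xi_m$. In particular, $0\le[u,u]\le\Pn u^2$.

The index ranges over $\Theta=\{\beta:|\beta|=1,\ \beta_d\ge\rho_0\}$, where $|\beta_0|=1$ and $0<\rho_0<\beta_{0d}$. It is parametrized by its first $d-1$ coordinates $\beta_{-d}$, and the Jacobian $J(\beta)=\partial\beta/\partial\beta_{-d}^T$ is bounded and Lipschitz. We set $\theta=(\alpha^T,\beta_{-d}^T)^T$, with true value $\theta_0$, and $U=Z^T\beta_0$.

The vector $Z$ has compact support. By the range of $Z^T\beta$ we mean the smallest closed interval containing its support. Let $[U_*,U^*]$ be the smallest interval containing all these ranges, and divide it by knots with largest spacing $h=h_n$. Let $U_\beta$ and $U^\beta$ be the first and last knots in the range of $Z^T\beta$. That range is then contained in
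\[
I_\beta=[U_\beta-h,\,U^\beta+h]\cap[U_*,U^*].
\]
Let $\cS_\beta$ be the space of $C^{s-1}$ splines of degree $s$ on $[U_\beta,U^\beta]$, with the two end polynomials continued beyond this interval. The estimator $(\hat\alpha,\hat\beta,\hat f)$ minimizes
\[
\big[\,Y-W^T\alpha-f(Z^T\beta),\ Y-W^T\alpha-f(Z^T\beta)\,\big] \tag{2.2}
\]
over $\alpha\in\mathcal A$, $\beta\in\Theta$ and $f\in\cS_\beta$. Minimizing over $f$ first gives the profile criterion (2.10) of TKRK. With a second cut-off $\tilde m$, their estimator of the slope is
\[
\hat a=\sum_{j=1}^{\tilde m}\hat\lambda_j^{-1}\,\Pn\big(\{Y-W^T\hat\alpha-\hat f(Z^T\hat\beta)\}\hat\xi_j\big)\,\hat\phi_j. \tag{2.3}
\]

\head{Remark 2.1.} We adopt three conventions on which the argument of TKRK also relies.
\begin{enumerate}
\item[(a)] The end polynomials are continued so that the spline is fitted to all observations. This is the space described in their Remark 2.2.
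\item[(b)] The knots are placed so that $U_\beta$ and $U^\beta$ are constant for $|\beta_{-d}-\beta_{0,-d}|\le ch$. This is the purpose of the knot adjustment after their (3.5). It suffices to keep the knots at distance at least a fixed multiple of $h$ from both ends of the range of $U$.
\item[(c)] The set $\mathcal A$ is a compact neighborhood of $\alpha_0$, of arbitrary size. Their (A.23), which they apply at $\hat\alpha$, is likewise asserted only for bounded $\alpha$. We use compactness only to obtain (3.3) below, so $\mathcal A=\mathbb R^q$ is allowed whenever (3.3) holds there.
\end{enumerate}

\section{Asymptotic properties}

The assumptions are those of TKRK, with their numbering. We omit their conditions on mixed moments of the scores, which are not needed.

\head{Assumption 1.} $EY^4$ and $\int_{\mathcal T}EX^4(t)\,dt$ are finite. For all $j$ and $\beta\in\Theta$, $E(\xi_j\mid Z^T\beta)=0$ and $E(\xi_j^4\mid Z^T\beta)\le C\lambda_j^2$.

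\head{Assumption 2.} $\lambda_j=\varphi(1/j)$, where $\varphi$ is convex on $[0,1]$ and $\varphi(0)=0$.

\head{Assumption 3.} The coefficients $a_j=\langle a,\phi_j\rangle$ satisfy $|a_j|\le Cj^{-\gamma}$, where $\gamma>3/2$.

\head{Assumption 4.} On $[U_*,U^*]$ the derivative $g^{(s)}$ is H\"older continuous with exponent $\varsigma\in(0,1]$, and $p=s+\varsigma>3$. All knot spacings are at least $ch$.

\head{Assumption 5.} The four sequences $nh^{2p}$, $n^{-1/2}m\lambda_m^{-1}$, $n^{-1}m^4\lambda_m^{-1}h^{-6}\log m$ and $m^{-2\gamma}h^{-2}$ tend to zero.

\head{Assumption 6.} For $\beta\in\Theta$, the variable $Z^T\beta$ has a density, which lies between $c$ and $C$ on $[U_\beta,U^\beta]$.

\head{Assumption 7.} $W_k=X_{w_k}+V_k$ for $k\le q$, where $w_{kj}=\langle w_k,\phi_j\rangle$ satisfies $|w_{kj}|\le Cj^{-\gamma}$. The vector $V=(V_1,\ldots,V_q)^T$ is independent of $X$, and $E|V|^4<\infty$.

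\medskip
By Assumption 4 and Corollary 6.21 of Schumaker \cite{Sch}, there are splines $g_\beta\in\cS_\beta$, depending on $\beta$ only through $(U_\beta,U^\beta)$, such that
\[
\sup_{I_\beta}|g^{(k)}-g_\beta^{(k)}|\le Ch^{p-k},\qquad 0\le k\le s. \tag{3.1}
\]
The corollary gives this on $[U_\beta,U^\beta]$, and Taylor's formula at the two endpoints extends it to $I_\beta$. Write $g_0=g_{\beta_0}$. Since $s\ge3$, its first three derivatives are bounded by $C$ on $I_{\beta_0}$. The population criterion of TKRK is
\[
G(\theta)=\sigma^2+\min_{f\in\cS_\beta}E\{V^T(\alpha-\alpha_0)+f(Z^T\beta)-g_0(U)\}^2. \tag{3.2}
\]

\head{Assumption 8.} Outside each neighborhood of $\theta_0$, the difference $G(\theta)-G(\theta_0)$ is bounded away from zero. The Hessian of $G$ is continuous near $\theta_0$ and positive definite at $\theta_0$.

\medskip
The function $G$ depends on $n$ through the knots. We read Assumption 8 uniformly in $n$, and Assumption 6 uniformly in $n$ and $\beta$. This is how TKRK use them, in deriving their (3.4) and Lemma A.4. As $\theta_0$ minimizes $G$, Taylor's formula near $\theta_0$ and the separation elsewhere give
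\[
G(\theta)-\sigma^2\ge c|\theta-\theta_0|^2,\qquad \alpha\in\mathcal A,\ \beta\in\Theta. \tag{3.3}
\]
This is our only use of Assumption 8.

To state the result, put
\[
D=\begin{pmatrix}V\\ g_0'(U)J(\beta_0)^TZ\end{pmatrix},\qquad S=D-\eta(U),\qquad \Omega_0=E(SS^T),
\]
where $\eta(U)$ is the coordinatewise $L_2(P)$ projection of $D$ on $\{f(U):f\in\cS_{\beta_0}\}$. Written in the B-spline basis, $\Omega_0$ is the matrix of the same name in TKRK. The truncation bias is described by
\[
\tau_m=\sum_{j>m}\lambda_ja_j\,(w_{1j},\ldots,w_{qj},0,\ldots,0)^T\in\mathbb R^{q+d-1}.
\]
Since $|\tau_m|\le Cm^{-2\gamma}\sum_j\lambda_j$, Assumption 5 implies
\[
m\to\infty,\qquad nh^{2p}\to0,\qquad nh^6\to\infty,\qquad n^{-1/2}m\lambda_m^{-1}\to0,\qquad \tau_m=o(h^2). \tag{3.4}
\]
The proofs use Assumption 5 only through (3.4).

\head{Theorem 3.1.} \textit{Under Assumptions 1 to 8, the eigenvalues of $\Omega_0$ lie between $c$ and $C$, and
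\[
\hat\theta-\theta_0=\Omega_0^{-1}\{\Pn(S\varepsilon)+\tau_m\}+o_p(n^{-1/2}+|\tau_m|). \tag{3.5}
\]
Moreover,
\[
\sqrt n\,\Omega_0^{1/2}(\hat\theta-\theta_0)\to_d\mathcal N(0,\sigma^2I_{q+d-1}) \tag{3.6}
\]
holds if and only if $\sqrt n\,\tau_m\to0$.}

\medskip
Statement (3.6) is the conclusion of Theorem 3.2 of TKRK. In all cases (3.5) gives $\hat\theta-\theta_0=o_p(h^2)$, which improves the rate $o_p(h)$ in their Theorem 3.1(ii).

\head{Remark 3.1.} The condition $\sqrt n\,\tau_m\to0$ holds if $W$ is uncorrelated with $X$, or if $\sqrt n\,\lambda_mm^{1-2\gamma}\to0$. Suppose that $\lambda_j\asymp j^{-\kappa}$, $m\asymp n^\iota$ and $h\asymp n^{-\omega}$. Then this condition and (3.4) both hold when
\[
\frac1{2p}<\omega<\frac16,\qquad \frac1{2(\kappa+2\gamma-1)}<\iota<\frac1{2(\kappa+1)}.
\]
Neither interval is ever empty.

\medskip
We turn to the slope function.

\head{Theorem 3.2.} \textit{Let Assumptions 1 to 8 hold, with $\tau_m=O(n^{-1/2})$. If $\tilde m\to\infty$ and $n^{-1/2}\tilde m\lambda_{\tilde m}^{-1}\to0$, then}
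\[
\|\hat a-a\|^2=O_p\Big(\frac{\tilde m}{n\lambda_{\tilde m}}+\tilde m^{1-2\gamma}\Big). \tag{3.7}
\]

This is the bound in Theorem 3.3 of TKRK with two of its four terms removed, under a weaker condition on $\tilde m$. Section 4 shows that the added condition on $\tau_m$ cannot be dropped. If $\lambda_j\asymp j^{-\kappa}$, $\gamma>1+\kappa/2$ and $\tilde m\asymp n^{1/(\kappa+2\gamma)}$, then (3.7) is the minimax rate $n^{-(2\gamma-1)/(\kappa+2\gamma)}$ of Hall and Horowitz \cite{HH}.

\section{A counterexample}

Let $q=1$ and $d=3$. Take $Z,V,\varepsilon,\xi_1,\xi_2,\ldots$ independent, with $Z$ uniform on the unit sphere, $V$ and $\varepsilon$ standard normal, and $\xi_j\sim\mathcal N(0,j^{-2})$. Let $(\phi_j)$ be the cosine basis of $L_2[0,1]$, use equally spaced knots, and set
\[
a_j=w_{1j}=j^{-8},\quad g(u)=u,\quad\beta_0=(0,0,1)^T,\quad s=3,\quad h\asymp n^{-1/7},\quad m\asymp n^{1/49}.
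\]
Assumptions 1 to 4 and 7 hold with $\gamma=8$ and $p=4$, as do the mixed moment conditions of TKRK. The four sequences in Assumption 5 have orders $n^{-1/7}$, $n^{-43/98}$, $n^{-1/49}\log n$ and $n^{-2/49}$. Every $Z^T\beta$ is uniform on $[-1,1]$, so Assumption 6 holds and $[U_\beta,U^\beta]=[-1,1]$ for all $\beta$. We may take $g_0=g$. Since $E(U\mid Z^T\beta)=\beta_3Z^T\beta$,
\[
G(\theta)=1+(\alpha-\alpha_0)^2+(\beta_1^2+\beta_2^2)/3,\qquad\Omega_0=\operatorname{diag}(1,1/3,1/3).
\]
Thus Assumption 8 holds, $\Omega_0$ is invertible, and (3.3) is valid with $\mathcal A=\mathbb R$. The example therefore does not depend on the conventions of Remark 2.1.

Here $|\tau_m|=\sum_{j>m}j^{-18}\asymp n^{-17/49}$. By (3.5),
\[
\hat\alpha-\alpha_0=|\tau_m|\{1+o_p(1)\},
\]
so $\sqrt n(\hat\alpha-\alpha_0)\to\infty$ in probability, contrary to Theorem 3.2 of TKRK. The term is lost in the derivation of their (A.59). There the score for $\alpha$ is treated by analogy with the score for $\beta$, although $W$, unlike $Z$, may be correlated with $X$.

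The bias also affects the slope. By (2.3) and the estimates in Step 1 of the proof of Theorem 3.1,
\[
\langle\hat a-a,\hat\phi_1\rangle=-\langle w_1,\hat\phi_1\rangle(\hat\alpha-\alpha_0)+O_p(n^{-1/2}).
\]
Since $\lambda_1$ is simple, $|\langle w_1,\hat\phi_1\rangle|\to1$ in probability. Hence $\|\hat a-a\|^2$ is at least of order $n^{-34/49}$, whereas Corollary 3.1 of TKRK would give $O_p(n^{-5/6})$.

\section{Summarizing remarks}

Two facts make the proof short. First, removing the principal components affects a variable $v$ only through $\Pn(Xv)$, which is small when $v$ is uncorrelated with $X$. Only the pairing of $X_a$ with the functional part of $W$ needs a finer estimate, and it produces $\tau_m$. Second, one inequality for half-spaces controls all directions $\beta$ and all splines at once. The resulting preliminary rate is not sharp, but the condition $nh^6\to\infty$, already implied by Assumption 5, makes it sufficient. We have not revisited the other results of TKRK, which concern consistency under their Assumption 5$'$, the second-stage estimator of $g$, and prediction.

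\section*{Appendix: Proofs}

Assumptions 1 to 8 are in force throughout. We write $\|\cdot\|_2$ for the $L_2(P)$ norm. When a function of $(V,Z)$ involves estimators, its expectation and norms are computed with the estimators held fixed. Statements about vectors are meant coordinatewise. Put $\check W=(X_{w_1},\ldots,X_{w_q},0,\ldots,0)^T\in\mathbb R^{q+d-1}$.

\head{Lemma A.1.} \textit{There are $\zeta_n=o_p(1)$ such that, for all $u,v$ and all $b\in\{a,w_1,\ldots,w_q\}$,
\[
\big|[u,v]-\Pn(uv)\big|\le\zeta_n\sqrt n\,\|\Pn(Xu)\|\,\|\Pn(Xv)\|,\qquad \big|[X_b,v]\big|\le\zeta_n\|\Pn(Xv)\|. \tag{A.1}
\]
Furthermore, $[X_a,\check W]=\tau_m+o_p(n^{-1/2})$.}

\head{Proof.} Let $\Delta=\hat K-K$ and $\mu=(\lambda_m+\lambda_{m+1})/2$. Assumption 1 and the Cauchy--Schwarz inequality give
\[
E\|\Delta\phi_j\|^2\le n^{-1}E(\xi_j^2\|X\|^2)\le C\lambda_j/n. \tag{A.2}
\]
Summing over $j$ shows that $\|\Delta\|_{\rm op}=O_p(n^{-1/2})$. By Assumption 2, $j\lambda_j$ is nonincreasing. For $j\le m$ this gives $\mu\le(\lambda_j+\lambda_{j+1})/2\le\lambda_j\frac{2j+1}{2j+2}$, and for $j>m$ it gives $\mu\ge(\lambda_{j-1}+\lambda_j)/2\ge\lambda_j\frac{2j-1}{2j-2}$. In both cases
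\[
|\lambda_j-\mu|\ge\max(\lambda_j,\mu)/(2j+2). \tag{A.3}
\]
By (A.3), (3.4) and Weyl's inequality $|\hat\lambda_j-\lambda_j|\le\|\Delta\|_{\rm op}$, we have $\hat\lambda_{m+1}<\mu<\hat\lambda_m$ with probability tending to one. We work on this event.

Since $\Pn(u\hat\xi_j)=\langle\Pn(Xu),\hat\phi_j\rangle$, the first bound in (A.1) follows from (2.1), Bessel's inequality and $\hat\lambda_m^{-1}\le2/\lambda_m=o(\sqrt n)$.

Let $\Pi$ be the projection on the orthogonal complement of $\hat\phi_1,\ldots,\hat\phi_m$. Substituting $\Pn(XX_b)=\hat Kb$ in (2.1) gives
\[
[X_b,v]=\langle\Pi b,\Pn(Xv)\rangle.
\]
For fixed $j$ we have $\lambda_j\|\Pi\phi_j\|=\|\Pi K\phi_j\|\le\mu+\|\Delta\|_{\rm op}=o_p(1)$. As $\Pi$ is a contraction, $\|\Pi b\|=o_p(1)$ for every fixed $b$. This proves the second bound.

Finally, let $L(x)=x\,1(x<\mu)$. The $k$th entries of $[X_a,\check W]$ and $\tau_m$ are $\langle L(\hat K)a,w_k\rangle$ and $\langle L(K)a,w_k\rangle$. For all $x\ge0$,
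\[
|L(x)-L(\lambda_j)|\le c_j|x-\lambda_j|,\qquad\text{where } c_j=\mu/|\lambda_j-\mu|.
\]
Indeed, if both points are below $\mu$, then $c_j\ge1$. If exactly one is, the left side is at most $\mu$ and $|x-\lambda_j|\ge|\mu-\lambda_j|$. If neither is, the left side vanishes. Expanding $\phi_j$ in an eigenbasis of $\hat K$, we get $\|\{L(\hat K)-L(\lambda_j)\}\phi_j\|\le c_j\|(\hat K-\lambda_j)\phi_j\|=c_j\|\Delta\phi_j\|$. Hence, by (A.2),
\[
\sqrt n\,E\|L(\hat K)a-L(K)a\|\le C\sum_{j\ge1}|a_j|\,c_j\lambda_j^{1/2}.
\]
Each term tends to zero because $\mu\to0$. By (A.3) and $\lambda_j\le\lambda_1/j$, the $j$th term is at most $Cj^{1/2-\gamma}$, which is summable. Dominated convergence completes the proof.\done

A \textit{half-space} is a set $\{z:z^Tx>t\}$ with $x\in\mathbb R^d$ and $t\in\mathbb R$; this includes $\mathbb R^d$ itself. Intersections of two half-spaces form a Vapnik--Chervonenkis class. The maximal inequality for such classes \cite[Theorems 2.6.7 and 2.14.1]{vdVW} states that, for every square integrable function $F$ of one observation,
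\[
E\sup_{H,H'}\big|(\Pn-E)\{F\,1(Z\in H\cap H')\}\big|^2\le C_d\,EF^2/n, \tag{A.4}
\]
where $H,H'$ range over half-spaces and $C_d$ depends only on $d$.

An \textit{atom} is either one of the variables $V_k$, or a product $M\,1(Z^Tx>t)$ in which $M$ is a monomial in $Z$ of degree at most two. A \textit{mixture} is an integral $\psi=\int A\,d\nu(A)$ of atoms against a finite signed measure. Let $N(\psi)$ be the infimum of the total variation of $\nu$ over all such representations of $\psi$.

\head{Lemma A.2.} \textit{There are $\epsilon_n=O_p(n^{-1/2})$ such that, simultaneously for all mixtures $\psi$ and $\chi$,}
\[
|\Pn(\psi\chi)-E(\psi\chi)|\le\epsilon_nN(\psi)N(\chi),\qquad|\Pn(\varepsilon\psi)|+\|\Pn(X\psi)\|\le\epsilon_nN(\psi).
\]

\head{Proof.} Since $Z$ is bounded, $x\mapsto E(\xi_je^{ix^TZ})$ is real analytic. By Assumption 1 it vanishes on the cone generated by $\Theta$, which has interior points. It therefore vanishes everywhere, so $E(\xi_j\mid Z)=0$. With Assumption 7 this gives $E(\xi_jA)=0$ for every atom $A$. Also $E(\varepsilon A)=0$.

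By Fubini's theorem it suffices to bound the three quantities uniformly over atoms. The products $AA'$ and $\varepsilon A$ have the form in (A.4), with $F$ taken from a finite list of square integrable variables. For the remaining quantity, apply (A.4) to each coordinate:
\[
E\sup_A\|\Pn(XA)\|^2\le\sum_jE\sup_A|\Pn(\xi_jA)|^2\le\frac Cn\sum_j\lambda_j .
\]
The last sum equals $E\|X\|^2<\infty$.\done

For a mixture $\psi$, and for a Lipschitz function $f$ on a closed interval $I\subset[U_*,U^*]$, put
\[
\|\psi\|_*=\|\psi\|_2+hN(\psi),\qquad|f|_I=\|f\|_{L_2(I)}+h\|f'\|_{L_2(I)}.
\]
Given $\beta\in\Theta$, let $\beta^t\in\Theta$ have first coordinates $(1-t)\beta_{0,-d}+t\beta_{-d}$, for $0\le t\le1$.

\head{Lemma A.3.} \textit{Let $\beta\in\Theta$ and let $M$ be a monomial in $Z$.}
\begin{enumerate}
\item[(i)] \textit{If $I$ contains the range of $Z^T\beta$, $f$ is Lipschitz and $\deg M\le2$, then $\|Mf(Z^T\beta)\|_*+h\sup_I|f|\le C|f|_I$.}
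\item[(ii)] \textit{If $I$ contains the range of every $Z^T\beta^t$, $f'$ is Lipschitz and $\deg M\le1$, then $\|M\{f(Z^T\beta)-f(U)\}\|_*\le C|\beta_{-d}-\beta_{0,-d}|\,|f'|_I$.}
\item[(iii)] \textit{If $f\in\cS_\beta$, then $|f|_{I_\beta}+h|f'|_{I_\beta}\le C\|f(Z^T\beta)\|_2$.}
\end{enumerate}

\head{Proof.} (i) As $n\to\infty$, the intervals $[U_\beta,U^\beta]$ exhaust the interior of the range of $Z^T\beta$. Its density is therefore at most $C$ almost everywhere. Hence $\|Mf(Z^T\beta)\|_2\le C\|f\|_{L_2(I)}$, and $I$ has length at least $1/C$. If $t_0$ is the left end of $I$, then
\[
f(Z^T\beta)=f(t_0)+\int_If'(t)\,1(Z^T\beta>t)\,dt.
\]
So $N(Mf(Z^T\beta))$ and $\sup_I|f|$ are both at most $|f(t_0)|+\int_I|f'|\le C(\|f\|_{L_2(I)}+\|f'\|_{L_2(I)})$.

(ii) Apply (i) under the integral sign in $f(Z^T\beta)-f(U)=\int_0^1f'(Z^T\beta^t)\,Z^T(d\beta^t/dt)\,dt$.

(iii) Rescale a knot interval to unit length and use the equivalence of norms on polynomials of degree at most $s$. This shows that the $k$th derivative of a polynomial piece has $L_2$ norm, over the $h$-neighborhood of its interval, at most $Ch^{-k}$ times the $L_2$ norm of the piece over the interval itself. Sum the squares over the knot intervals in $[U_\beta,U^\beta]$, for $k=0,1,2$, and use the lower bound on the density.\done

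\head{Proof of Theorem 3.1.} Write $\delta=\hat\theta-\theta_0$, $\hat U=Z^T\hat\beta$, $e=\hat f-g_{\hat\beta}$ and $R=(g-g_0)(U)$. By (3.1) and (3.4), $|R|\le Ch^p=o(n^{-1/2})$. Define
\[
\psi=V^T(\hat\alpha-\alpha_0)+\hat f(\hat U)-g_0(U),\qquad v=\psi+\check W^T\delta,\qquad r^2=\|\psi\|_2^2+n^{-1}.
\]
The fitted residual is then
\[
Y-W^T\hat\alpha-\hat f(\hat U)=\varepsilon+X_a+R-v. \tag{A.5}
\]
Note that $\|\Pn(X\varepsilon)\|=O_p(n^{-1/2})$ by Chebyshev's inequality.

\medskip\noindent\textit{Step 1: a preliminary rate.} By (3.2) and (3.3), $|\delta|\le Cr$. Consider the identity
\[
\psi-e(\hat U)=V^T(\hat\alpha-\alpha_0)+(g_{\hat\beta}-g)(\hat U)+\{g(\hat U)-g(U)\}+R.
\]
By (3.1) and Lemma A.3(i),(ii), its right side has $\|\cdot\|_*$ norm at most $C(|\delta|+h^p)\le Cr$. Thus $\|e(\hat U)\|_2\le Cr$, and Lemma A.3(iii),(i) give
\[
|e|_{I_{\hat\beta}}+h|e'|_{I_{\hat\beta}}\le Cr,\qquad N(\psi)\le Cr/h. \tag{A.6}
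\]
In particular, $\|\Pn(X\psi)\|=O_p(n^{-1/2}r/h)$ by Lemma A.2.

Comparing (2.2) at the estimator and at $(\alpha_0,\beta_0,g_0)$ gives $[v,v]\le2[\varepsilon+X_a+R,v]$. Since $2[R,v]\le2\Pn R^2+[v,v]/2$, it follows that
\[
[v,v]\le4[\varepsilon+X_a,v]+o(n^{-1}).
\]
Lemmas A.1 and A.2 bound the two sides:
\begin{align*}
[v,v]&\ge[\psi,\psi]+2[\psi,\check W^T\delta]=\|\psi\|_2^2+O_p(n^{-1/2}r^2/h^2)=\|\psi\|_2^2+o_p(r^2),\\
[\varepsilon+X_a,v]&=\tau_m^T\delta+O_p(n^{-1/2}r/h).
\end{align*}
Hence $r^2=O_p(n^{-1}h^{-2}+|\tau_m||\delta|)$. As $|\delta|\le Cr$, $nh^6\to\infty$ and $\tau_m=o(h^2)$, we conclude that
\[
r=o_p(h^2),\qquad r^2/h=o_p(n^{-1/2}+|\delta|). \tag{A.7}
\]

\noindent\textit{Step 2: the normal equations.} By (A.7), with probability tending to one $\hat\theta$ is interior to the parameter set and $\hat\beta$ is interior to the neighborhood in Remark 2.1(b). On that neighborhood $\cS_\beta=\cS_{\beta_0}$, $g_\beta=g_0$ and $I_\beta=I_{\beta_0}=:I$. The derivatives of (2.2) with respect to $\theta$ vanish at the estimator, and so do those with respect to $f$ in the directions $\eta$. Subtracting these equations gives
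\[
[\,\varepsilon+X_a+R-\psi-\check W^T\delta,\ \hat S+\check W\,]=0,\qquad
\hat S=\begin{pmatrix}V\\ \hat f'(\hat U)J(\hat\beta)^TZ\end{pmatrix}-\eta(\hat U). \tag{A.8}
\]

We first compare $\hat S$ with $S$. Since $\|\eta(U)\|_2\le\|D\|_2\le C$, Lemma A.3 gives $|\eta'|_I+\sup_I|\eta|\le C/h$ and $\|S\|_*\le C$. The difference $\hat S-S$ is made up of the four terms
\[
\eta(U)-\eta(\hat U),\quad e'(\hat U)J(\hat\beta)^TZ,\quad\{g_0'(\hat U)-g_0'(U)\}J(\hat\beta)^TZ,\quad g_0'(U)\{J(\hat\beta)-J(\beta_0)\}^TZ.
\]
By Lemma A.3 and (A.6), their $\|\cdot\|_*$ norms are at most $C$ times $|\delta|/h$, $r/h$, $|\delta|$ and $|\delta|$, respectively. Therefore
\[
\|\hat S-S\|_2\le Cr/h,\qquad N(\hat S-S)\le Cr/h^2=o_p(1),\qquad\|\hat S\|_*=O_p(1). \tag{A.9}
\]
The mixture $S$ does not depend on the sample and is uncorrelated with $X$. Also $E(\|X\|^2|S|^2)\le C$, because $E(\|X\|^2\mid U)\le C$ and $V$ is independent of $X$. Hence $\|\Pn(XS)\|=O_p(n^{-1/2})$. Applying Lemma A.2 to $\hat S-S$ and to $\hat S$, we obtain
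\[
\|\Pn(X\hat S)\|=O_p(n^{-1/2}),\qquad\Pn(\hat S\varepsilon)=\Pn(S\varepsilon)+o_p(n^{-1/2}),\qquad\Pn|\hat S|^2=O_p(1).
\]

Now split (A.8) into six pieces. The pieces $[X_a-\check W^T\delta,\hat S]$ and $[\varepsilon-\psi,\check W]$ are $o_p(n^{-1/2})$ by the second bound in (A.1). So is $[R,\hat S+\check W]$, by the Cauchy--Schwarz inequality. For the other three, Lemmas A.1 and A.2 give
\begin{align*}
[\varepsilon,\hat S]&=\Pn(S\varepsilon)+o_p(n^{-1/2}),\\
[X_a-\check W^T\delta,\check W]&=\tau_m+o_p(n^{-1/2}+|\delta|),\\
[\psi,\hat S]&=E(\psi\hat S)+O_p(n^{-1/2}r/h^2).
\end{align*}
To evaluate the expectation, expand $g_0$ by Taylor's formula:
\[
\psi=D^T\delta+e(U)+\{e(\hat U)-e(U)\}+O(|\delta|^2).
\]
The last two terms have $L_2(P)$ norm at most $Cr^2/h$, by Lemma A.3(ii) and (A.6). The definition of $\eta$ gives $E\{Se(U)\}=0$ and $E(SD^T)=\Omega_0$. Together with (A.9), this yields $E(\psi\hat S)=\Omega_0\delta+O(r^2/h)$. In view of (A.7), equation (A.8) becomes
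\[
\Omega_0\delta=\Pn(S\varepsilon)+\tau_m+o_p(n^{-1/2}+|\delta|). \tag{A.10}
\]

\noindent\textit{Step 3: the limit law.} Fix $n$ and a unit vector $x$, and insert $\theta=\theta_0+tx$ and $f=g_0-tx^T\eta$ in (3.2). The expression in braces is $tx^TS+O(t^2)$. Letting $t\to0$ in (3.3) gives $x^T\Omega_0x\ge c$, while $x^T\Omega_0x\le E|D|^2\le C$. Now (A.10) implies first $\delta=O_p(n^{-1/2}+|\tau_m|)$ and then (3.5).

Since $\varepsilon=Y-E(Y\mid X,W,Z)$ has a finite fourth moment, $E|S\varepsilon|^4\le Ch^{-4}=o(n)$. Lyapunov's theorem shows that $T_n=\sqrt n\,\Omega_0^{-1/2}\Pn(S\varepsilon)\to_d\mathcal N(0,\sigma^2I_{q+d-1})$. The left side of (3.6) equals $T_n+t_n+o_p(1+|t_n|)$, where $t_n=\sqrt n\,\Omega_0^{-1/2}\tau_m$ is deterministic. If $t_n\to0$, then (3.6) follows. Conversely, if (3.6) holds, tightness forces $t_n$ to be bounded. Every limit point of $t_n$ is then the mean of the limit law, and so is zero.\done

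\head{Proof of Theorem 3.2.} We keep the notation above, but define $\mu$ and $\Pi$ with $\tilde m$ in place of $m$. As in Lemma A.1, we may assume that $\hat\lambda_{\tilde m+1}<\mu<\hat\lambda_{\tilde m}$. The linear map $Bu=\sum_{j\le\tilde m}\hat\lambda_j^{-1}\Pn(u\hat\xi_j)\hat\phi_j$ satisfies $BX_a=a-\Pi a$ and, by Bessel's inequality,
\[
\|Bu\|^2\le C\min\{\lambda_{\tilde m}^{-1}\Pn u^2,\ \lambda_{\tilde m}^{-2}\|\Pn(Xu)\|^2\}. \tag{A.11}
\]
By (2.3),
\[
\hat a-a=-\Pi a+B\varepsilon+BQ-B\{e(U)\},\qquad Q=R-W^T(\hat\alpha-\alpha_0)-\hat f(\hat U)+\hat f(U).
\]
We bound the four terms in turn.

For $j\le\tilde m$, the identity $(\hat K-\lambda_j)\Pi\phi_j=\Pi\Delta\phi_j$ gives $\|\Pi\phi_j\|\le\|\Delta\phi_j\|/(\lambda_j-\mu)$. By (A.2) and (A.3), the right side has expectation at most $Cj(n\lambda_{\tilde m})^{-1/2}$. Since $\sum_{j\le\tilde m}j|a_j|\le C\tilde m^{1/2}$,
\[
\|\Pi a\|\le\sum_{j\le\tilde m}|a_j|\,\|\Pi\phi_j\|+\Big(\sum_{j>\tilde m}a_j^2\Big)^{1/2}=O_p\Big(\Big(\frac{\tilde m}{n\lambda_{\tilde m}}\Big)^{1/2}+\tilde m^{1/2-\gamma}\Big).
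\]

Given the covariates, $\|B\varepsilon\|^2$ has mean $\sigma^2n^{-1}\sum_{j\le\tilde m}\hat\lambda_j^{-1}\le C\tilde m/(n\lambda_{\tilde m})$.

Theorem 3.1 gives $\delta=O_p(n^{-1/2})$. By Lemma A.3(i), (A.6) and (A.7), $\sup_I|\hat f'|\le C(1+r/h^2)=O_p(1)$. Hence $\Pn Q^2=O_p(n^{-1})$, and (A.11) gives $\|BQ\|^2=O_p\{(n\lambda_{\tilde m})^{-1}\}$.

Finally, let $(f_k(U))$ be an orthonormal basis of $\{f(U):f\in\cS_{\beta_0}\}$ in $L_2(P)$. It has at most $C/h$ elements, and $E\|\Pn\{Xf_k(U)\}\|^2\le C/n$ by Assumption 1. Step 1 gives $\|e(U)\|_2^2\le Cr^2=O_p(n^{-1}h^{-2})$, so
\[
\|\Pn\{Xe(U)\}\|^2\le\|e(U)\|_2^2\sum_k\|\Pn\{Xf_k(U)\}\|^2=O_p(n^{-2}h^{-3})=o_p(n^{-3/2}).
\]
As $\lambda_{\tilde m}^{-1}=o(\sqrt n)$, (A.11) gives $\|B\{e(U)\}\|^2=o_p\{(n\lambda_{\tilde m})^{-1}\}$. The four bounds together prove (3.7).\done

\end{document}
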